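# Maximal Diameter Rigidity and Rewinding Volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ren and Rong proved that an $n$-manifold with $\operatorname{Ric}\ge n-1$ and diameter near $\pi$ is diffeomorphic and bi-Hölder close to the unit sphere, provided the universal covers of all its $\rho$-balls satisfy a Reifenberg condition. We show that a volume condition on the cover of one ball suffices, and that the diameter deficit may be as large as $\epsilon(n)\rho$, which is the optimal order. We also settle their question whether a mere lower volume bound on the local covers prevents collapsing. It does if and only if $n\le 5$, and for $n\le4$ we find the sharp volume bound. In every dimension it prevents the universal cover of the manifold from collapsing.

## 0. Introduction

Let $M$ be a complete $n$-manifold with $\operatorname{Ric}_M\ge n-1$, $n\ge 2$. Its diameter and volume are at most those of the unit sphere $S^n_1$. We write $V(r)$ for the volume of an $r$-ball in $S^n_1$, and put
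$$w(M)=\operatorname{vol}(M)/\operatorname{vol}(S^n_1).$$
The symbol $\Psi(\epsilon|n)$ denotes a quantity that tends to $0$ with $\epsilon$ when $n$ is fixed. Two classical results form the background.

**Theorem 0.1.** *Let $M$ be as above.*

(0.1.1) (Maximal diameter, [Ch]) *If $\operatorname{diam}(M)=\pi$, then $M$ is isometric to $S^n_1$.*

(0.1.2) (Almost maximal volume, [CC2]) *If $w(M)\ge1-\epsilon$ with $\epsilon\le\epsilon(n)$, then $M$ is $\Psi(\epsilon|n)$ bi-Hölder diffeomorphic to $S^n_1$.*

By examples of Anderson [An1] and Otsu [Ot], the analogue of (0.1.2) for the diameter needs a further hypothesis. Ren and Rong found one in terms of the Riemannian universal cover $(\widetilde{B_\rho(x)},\tilde x)$ of a ball $B_\rho(x)$. They call $x$ a *$(\rho,\delta)$-local rewinding Reifenberg point* (LRRP) if, for all $s\le\rho$, the ball $B_s(\tilde x)$ is within Gromov–Hausdorff distance $\delta s$ of a Euclidean $s$-ball.

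**Theorem 0.2** ([RR], Theorems A and 1.1). *For $0<\rho\le1$ there are $\delta(n),\epsilon(n,\rho)>0$ such that, if $\operatorname{diam}(M)\ge\pi-\epsilon(n,\rho)$ and every point of $M$ is a $(\rho,\delta(n))$-LRRP, then*

(0.2.1) $\operatorname{vol}(M)\ge c(n,\rho)>0$;

(0.2.2) *$M$ is bi-Hölder diffeomorphic to $S^n_1$.*

The main step is (0.2.1). Its proof uses local Ricci flow and nilpotent structures, and these tools require the Reifenberg condition (see [Wa] for their recent development). A much weaker condition is Rong's bounded covering geometry [Ro], a lower bound on the *rewinding volume* $\operatorname{vol}(B_\rho(\tilde x))$. We normalize it by
$$\nu_\rho(x)=\operatorname{vol}(B_\rho(\tilde x))/V(\rho).$$
The ball $B_\rho(\tilde x)$ maps onto the corresponding ball in every cover of $B_\rho(x)$. Hence, by Bishop–Gromov comparison, $\nu_\rho(x)$ is non-increasing in $\rho$, and
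$$1\ge\nu_\rho(x)\ge w(\tilde M)\ge w(M),\tag{0.3}$$
where $\tilde M$ is the universal cover of $M$.

**Question 0.4** ([RR], Remark (1.2.2)). Does (0.2.1) persist, with constants depending also on $v$, if the LRRP condition is weakened to $\nu_\rho(x)\ge v>0$ for all $x$?

We now state our results. The first strengthens Theorem 0.2.

**Theorem A** (Rigidity from one ball). *Given $n\ge2$, there are $\delta(n),\epsilon(n)>0$ with the following property. Let $0<\rho\le 1$, $0<\delta\le\delta(n)$ and $0<\epsilon\le\epsilon(n)$. If a complete $n$-manifold $M$ has points $p,q$ with*
$$\operatorname{Ric}_M\ge n-1,\qquad d(p,q)\ge\pi-\epsilon\rho,\qquad \nu_\rho(p)\ge1-\delta,$$
*then $w(M)\ge1-\delta-16n^2\epsilon$, and $M$ is $\Psi(\delta+\epsilon|n)$ bi-Hölder diffeomorphic to $S^n_1$.*

By volume convergence [Co], a $(\rho,\delta)$-LRRP satisfies $\nu_\rho\ge1-\Psi(\delta|n)$. So Theorem A contains Theorem 0.2, with $\epsilon(n,\rho)=\epsilon(n)\rho$ and with the local hypothesis imposed at $p$ alone.

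The next three theorems answer Question 0.4.

**Theorem B** (Non-collapsing for $n\le5$). *Given $2\le n\le5$ and $0<v\le1$, there are $\epsilon(n,v)>0$ and an integer $A(n,v)$ with the following property. Let $0<\rho\le1$ and $0<\epsilon\le\epsilon(n,v)$. If a complete $n$-manifold $M$ has points $p,q$ with*
$$\operatorname{Ric}_M\ge n-1,\qquad d(p,q)\ge\pi-\epsilon\rho,\qquad \nu_\rho(p)\ge v,$$
*then*
$$w(M)\ge(1-16n^2\epsilon)\frac{v}{A(n,v)},\qquad |\pi_1(M)|\le A(n,v).$$
*One may take $A(2,v)=A(3,v)=1$ and $A(4,v)=\lfloor1/v\rfloor$.*

**Theorem C** (Non-collapsing of the universal cover). *Given $n\ge2$ and $0<\rho,v\le1$, there are $\epsilon(n,\rho,v),c(n,\rho,v)>0$ such that a complete $n$-manifold $M$ with*
$$\operatorname{Ric}_M\ge n-1,\qquad\operatorname{diam}(M)\ge\pi-\epsilon(n,\rho,v),\qquad\nu_\rho(x)\ge v\ \text{ for all }x\in M$$
*has $w(\tilde M)\ge c(n,\rho,v)$.*

Thus Question 0.4 has a positive answer for simply connected manifolds of any dimension. By (0.3), a lower bound on $\nu_\rho$ is also necessary for the conclusion of Theorem C.

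**Theorem D** (Optimality).

(D1) *For each $n\ge6$ there is $v(n)>0$ such that, for all $k\ge1$ and $\epsilon>0$, the manifold $M=S^{n-3}\times(S^3/\mathbb Z_k)$ has a metric with*
$$\operatorname{Ric}\ge n-1,\qquad\operatorname{diam}\ge\pi-\epsilon,\qquad\nu_1\ge v(n)\text{ everywhere},\qquad w(M)\le1/k.$$

(D2) *For $2\le n\le4$ and $0<v\le1$ there are closed $n$-manifolds $M_i$ with*
$$\operatorname{Ric}\ge n-1,\qquad\operatorname{diam}\to\pi,\qquad\nu_1\ge v-o(1)\text{ everywhere},\qquad w(M_i)\to v/A(n,v),$$
*where $A(n,v)$ has the value given in Theorem B.*

(D3) *For $n\ge2$, any $\epsilon>0$ and all small $\rho$, there is a metric on $S^n$ with $\sec\ge1$, $d(p,q)=\pi-\epsilon\rho$ and $\nu_\rho(p)=1$, such that $w\le(1+\epsilon/4)^{1-n}+o(1)$ as $\rho\to0$.*

By (D1), Question 0.4 has a negative answer for every $n\ge6$. By (D3), the deficit $\epsilon(n)\rho$ in Theorem A cannot be replaced by a function of larger order as $\rho\to0$, and a volume loss linear in $\epsilon$ does occur.

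*Remark 0.5.* The constants $A(5,v)$ and $c(n,\rho,v)$, like the thresholds for $\delta$ and $\epsilon$, come from compactness arguments. We do not determine their best values.

The paper is organized as follows.

In Section 1 we deduce Theorems A and B from a bound on free actions with a small orbit (Theorem 1.1).

In Section 2 we reduce Theorem 1.1 to Lemmas 2.2 and 2.3, which are proved in Sections 3 and 4.

In Sections 5 and 6 we prove Theorems C and D.

## 1. Proof of Theorems A and B

Our main technical result is the following.

**Theorem 1.1** (Free actions with a small orbit). *There is $\delta(n)>0$ such that, if $0<v\le 1$ and either $n\le5$ or $v\ge1-\delta(n)$, then there are $\eta(n,v)>0$ and $A(n,v)$ with the following property.*

*Let $N$ be an oriented Riemannian $n$-manifold with $\operatorname{Ric}\ge(n-1)H$, $|H|\le1$. Suppose that $B_r(x)$ is relatively compact for $r<1$, and that $\operatorname{vol}(B_1(x))$ is at least $v$ times the volume of a unit ball in the model space of curvature $H$. If a finite group $\Gamma$ acts freely and isometrically on $N$ with $\operatorname{diam}(\Gamma x)\le\eta(n,v)$, then $|\Gamma|\le A(n,v)$.*

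*One may take $A=1$ if $n\le3$ or $v\ge1-\delta(n)$, and $A=\lfloor1/v\rfloor$ if $n=4$.*

*Remark 1.2.* The cases with $A=1$ are close to known results: see [CRX, Theorem 2.1] for almost Euclidean balls, and [Zh], [BPS], [HH, Section 3] for dimension three. The main content is in dimensions four and five. Note that no lower volume bound on $N/\Gamma$ is assumed.

Suppose $M$ is open, with $\operatorname{Ric}_M\ge0$ and asymptotic volume ratio $\operatorname{AVR}(M)>0$. Li [Li] and Anderson [An3] showed that $|\pi_1(M)|\operatorname{AVR}(M)=\operatorname{AVR}(\tilde M)\le1$. For $n=4$, Huang and Huang [HH] showed that $\pi_1(M)$ is a quotient of a spherical $3$-manifold group. Applying Theorem 1.1 to $\tilde M$, scaled down, gives a new bound on the order.

**Corollary 1.3.** *For such $M$ with $n\le5$, one has $|\pi_1(M)|\le A(n,\operatorname{AVR}(\tilde M))$. For $n=4$,*
$$|\pi_1(M)|^2\operatorname{AVR}(M)\le1.$$

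The Ricci flat manifolds used in the proof of (D2) attain equality in the last inequality.

We will use Anderson's counting argument [An2] several times. For a regular Riemannian covering $(\hat U,\hat x)\to(U,x)$,
$$\#\{\gamma: d(\gamma\hat x,\hat x)<s\}\cdot\operatorname{vol}(B_r(x))\le\operatorname{vol}(B_{r+s}(\hat x)),\tag{1.4}$$
where $\gamma$ runs over the deck group. Indeed, $B_r(x)$ has a measurable lift into $B_r(\hat x)$, and the translates of this lift are disjoint.

The next lemma connects Theorem 1.1 to the diameter.

**Lemma 1.5** (A gap for short loops). *Let $\operatorname{Ric}_M\ge n-1$ and $d(p,q)\ge\pi-\epsilon\rho$, where $0<\rho\le1$ and $0<\epsilon\le(16n)^{-2}$. For $\gamma\in\pi_1(B_\rho(p),p)$ put $|\gamma|=d(\gamma\tilde p,\tilde p)$. Then*

(1.5.1) *$\Gamma=\{\gamma:|\gamma|<\rho/(8n)\}$ is a finite group, and $|\gamma|<16n\epsilon\rho$ for all $\gamma\in\Gamma$;*

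(1.5.2) $|\Gamma|\,w(M)\ge(1-16n^2\epsilon)\,\nu_\rho(p)$;

(1.5.3) *$\Gamma$ maps onto $\pi_1(M)$.*

*Proof.* Write $w=w(M)$, $\nu=\nu_\rho(p)$ and $\Pi(t)=\{\gamma:|\gamma|<t\rho\}$. The balls $B_r(p)$ and $B_{\pi-\epsilon\rho-r}(q)$ are disjoint, and $V(s)+V(\pi-s)=V(\pi)$. As in [GP], Bishop–Gromov comparison at $p$ and at $q$ gives
$$wV(r)\le\operatorname{vol}(B_r(p))\le wV(r+\epsilon\rho),\qquad 0<r\le\rho.$$

Let $0<t<1$. By (1.4),
$$\#\Pi(t)\cdot wV((1-t)\rho)\le\nu V(\rho).$$
The projection $B_{t\rho/2}(\tilde p)\to B_{t\rho/2}(p)$ is at most $\#\Pi(t)$-to-one, so
$$\nu V(t\rho/2)\le\#\Pi(t)\cdot wV(t\rho/2+\epsilon\rho).$$
Since $V(r)/r^n$ is non-increasing,
$$(1+2\epsilon/t)^{-n}\le\frac w\nu\,\#\Pi(t)\le(1-t)^{-n}.\tag{1.5.4}$$
In particular,
$$\#\Pi(8n\epsilon)\ge\frac{3\nu}{4w},\qquad \#\Pi\Big(\frac1{4n}\Big)\le\frac{4\nu}{3w}.$$

If $\gamma\in\Gamma$, then $\Pi(8n\epsilon)$ and $\gamma\Pi(8n\epsilon)$ both lie in $\Pi(\frac1{4n})$, so they intersect. Hence $|\gamma|<16n\epsilon\rho$. As $32n\epsilon\le\frac1{8n}$, the set $\Gamma$ is closed under products. This proves (1.5.1), and (1.5.2) follows from (1.5.4) with $t=\frac1{8n}$.

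Finally, let $p_1,p_2$ be distinct lifts of $p$ to $\tilde M$, at distance $2r\le\pi$, and let $q_1$ be a lift of $q$. The balls $B_r(p_1)$, $B_r(p_2)$ and $B_{\pi-\epsilon\rho-r}(q_1)$ are pairwise disjoint. Thus
$$2V(r)\le V(r+\epsilon\rho)\le(1+\epsilon\rho/r)^nV(r),$$
which gives $r<2n\epsilon\rho$. So every class in $\pi_1(M,p)$ contains a loop shorter than $4n\epsilon\rho$, and (1.5.3) follows. ∎

*Proof of Theorems A and B, assuming Theorem 1.1.* Let $N$ be $\widetilde{B_\rho(p)}$ rescaled by $\rho^{-1}$. It is simply connected, hence orientable, and $\operatorname{Ric}_N\ge(n-1)\rho^2$. The group $\Gamma$ of Lemma 1.5 acts freely on $N$, with an orbit of diameter less than $16n\epsilon$. If $16n\epsilon\le\eta(n,v)$, then $|\Gamma|\le A(n,v)$. Theorem B now follows from (1.5.2) and (1.5.3).

For Theorem A, use $v=1-\delta(n)$. Then $\Gamma$ is trivial, and (1.5.2) gives $w(M)\ge1-\delta-16n^2\epsilon$. After decreasing $\delta(n)$ and $\epsilon(n)$, we may apply (0.1.2). ∎

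We outline the proof of Theorem 1.1. A sequence of counterexamples can be rescaled to converge to a metric cone $Y$, with the groups $\Gamma_i$ mapping to a compact Lie group of isometries of $Y$. Suppose $m$ times the generator of $H^n_c(Y;\mathbb Z)$ extends to an equivariant cohomology class. Pulling this class back to $N_i$, where the action is free, bounds $|\Gamma_i|$ in terms of $m$.

For a connected Lie group, the rational obstructions to such an extension come from $H_c^{n-1}(Y),H_c^{n-3}(Y),\dots$. We prove that the first of these groups always vanishes. The groups $H^j_c(Y)$ with $j\le2$ and $j<n$ vanish by connectedness and Myers' theorem for the cross-section. This accounts for all obstructions when $n\le5$. When $n=6$, the cone over $S^2\times S^3$ has $H^3_c\ne0$, and this cone occurs in (D1).

## 2. Proof of Theorem 1.1 (I)

Cohomology means sheaf (Čech) cohomology. For a metric space $Y$, put
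$$\theta(y,r)=\frac{\mathcal H^n(B_r(y))}{\omega_nr^n},$$
where $\omega_n$ is the volume of the Euclidean unit ball.

Consider pointed limits $Y$ of oriented $n$-manifolds $(N_i,x_i)$ such that $B_{R_i}(x_i)$ is relatively compact and $\operatorname{Ric}\ge-R_i^{-1}$, for some $R_i\to\infty$. Let $\mathcal L(n,v)$ be the class of such limits with $\theta(y,r)\ge v$ for all $y$ and $r$.

We collect the known facts that we need. They are usually stated for complete $N_i$. Their proofs involve only balls of bounded radius in $N_i$, so they apply here.

**Theorem 2.1.** *Let $Y\in\mathcal L(n,v)$.*

(2.1.1) ([Co], [CC1], [CC2]) *The class $\mathcal L(n,v)$ is scale invariant and compact under pointed convergence, and volumes of balls converge. The ratio $\theta(y,r)$ is non-increasing in $r$. If it is constant in $r$, then $Y$ is a metric cone with vertex $y$. A cone splits as $\mathbb R^k\times C(Z)$, where $C(Z)$ contains no line, and its set of vertices is $\mathbb R^k\times\{o\}$.*

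(2.1.2) ([CC2], [CC3, Section 3]) *Put $\theta(y)=\lim_{r\to0}\theta(y,r)$. For a small fixed $\delta_0(n)>0$, the set $R=\{y:\theta(y)>1-\delta_0\}$ is an open dense topological $n$-manifold, and $S=Y\setminus R$ has Hausdorff dimension at most $n-2$. A connected open subset of $Y$ remains path connected after removal of a closed $\mathcal H^{n-1}$-null set.*

(2.1.3) (Reifenberg charts, [CC2, Appendix 1], [CJN]) *Let $X_i\to Y$, where the $X_i$ are manifolds as above or members of $\mathcal L(n,v)$, and let $y\in R$. Along a subsequence there are open embeddings $e_i:\mathbb R^n\to X_i$, and an open embedding $e$ of $\mathbb R^n$ onto an arbitrarily small neighborhood of $y$, such that $e_i\to e$ and $e_i^{-1}\to e^{-1}$ locally uniformly.*

(2.1.4) ([CC3, Section 4]) *The isometry group of $Y$ is a Lie group.*

(2.1.5) ([Gi], [Ke], [DG], [MW]) *If $Y=\mathbb R^k\times C(Z)$ and $m=n-k-1\ge2$, then $Z$ and all its connected covering spaces, equipped with $\mathcal H^m$, are $\mathrm{RCD}(m-1,m)$ spaces. Their volumes are at most $\operatorname{vol}(S^m_1)$. Hence a connected covering of $Z$ has at most $1/v$ sheets.*

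Take $X_i=N_i$ in (2.1.3) and choose the $e_i$ to preserve orientation. The transition maps converge, so a diagonal argument over a countable atlas shows that $R$ is orientable (cf. [Ho], [BBP]).

**Lemma 2.2** (Cohomology in codimension one). *Every $Y\in\mathcal L(n,v)$ has $H^{n-1}_c(Y;\mathbb Q)=0$.*

**Lemma 2.3** (Divisibility). *Let $(N_i,x_i)\to(Y,o)$ as above, where $Y\in\mathcal L(n,v)$ is a cone with vertex $o$. Let finite groups $\Gamma_i$ act freely and isometrically on $N_i$, with $\operatorname{diam}(\Gamma_ix_i)\to0$. The following hold along a subsequence.*

(2.3.1) *If $H_c^{n-j}(Y;\mathbb Q)=0$ for all odd $j>0$, then $|\Gamma_i|$ is bounded.*

(2.3.2) *If $H^j_c(Y;\mathbb Z)=0$ for $j\le n-2$, and $m\cdot H_c^{n-1}(Y;\mathbb Z)=0$ for an integer $m\ge1$, then $|\Gamma_i|$ divides $m$.*

*Proof of Theorem 1.1, assuming Lemmas 2.2 and 2.3.* Suppose the theorem fails. Then there are $(N_i,x_i,\Gamma_i)$ with $\operatorname{diam}(\Gamma_ix_i)\to0$ satisfying one of the following:

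- $n$ is arbitrary, $v=v_i\to1$, and $\Gamma_i\neq1$;
- $n\le4$ and $|\Gamma_i|$ exceeds the stated value of $A(n,v)$;
- $n=5$ and $|\Gamma_i|\to\infty$.

Pass to a limit and take a tangent cone at the base point. Rescaling a subsequence sufficiently slowly, we reach the situation of Lemma 2.3, with $Y=C(Z)$. If $v_i\to1$, then $Y=\mathbb R^n$, and (2.3.2) with $m=1$ gives a contradiction.

In general, $H^j_c(Y)=\tilde H^{j-1}(Z)$. By (2.1.2), $Z$ is connected, so $H^0_c(Y)=H^1_c(Y)=0$. If $n\ge3$, then $H^2_c(Y)=H^1(Z)=0$ with coefficients in $\mathbb Z$ or $\mathbb Q$. Indeed, a nonzero class would give a connected covering of $Z$ with infinitely many sheets, contrary to (2.1.5).

For $n\le3$, (2.3.2) therefore applies with $m=1$. For $n=5$, Lemma 2.2 shows that (2.3.1) applies. Both cases give a contradiction.

Let $n=4$. If $C(Z')$ is a tangent cone of $Z$, then $\mathbb R\times C(Z')\in\mathcal L(4,v)$. By (2.1.5) and [LS], $Z'$ is an Alexandrov surface of curvature at least $1$. It has no boundary by (2.1.2), and it is orientable because the set $R$ of $\mathbb R\times C(Z')$ is orientable. So $Z'$ is a $2$-sphere.

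By [BPS, Theorem 1.8], a non-collapsed $\mathrm{RCD}(-2,3)$ space whose tangent cones have cross-sections homeomorphic to $S^2$ is a topological manifold. Thus $Z$ is a closed $3$-manifold, and $|\pi_1(Z)|\le1/v$ by (2.1.5). Having finite fundamental group, $Z$ is orientable. Hence
$$H^3_c(Y;\mathbb Z)=H^2(Z;\mathbb Z)\cong H_1(Z;\mathbb Z)$$
has order at most $1/v$. Now (2.3.2) gives $|\Gamma_i|\le\lfloor1/v\rfloor$, a contradiction. ∎

## 3. Proof of Theorem 1.1 (II)

In this section we prove Lemma 2.2. For a manifold it would follow from Poincaré duality. The issue is to control loops that link the singular set.

We use a standard way of moving coverings between nearby spaces (cf. [SW], [PW]). Let $P$ be a principal bundle with discrete group over an open subset of a length space $X$. Let $O$ be an open subset of another length space. Let $f:O\to X$ be a map, possibly discontinuous, that changes distances by less than $\eta/10$. Assume that $P$ is defined and trivial over each ball $B_\eta(f(y))$.

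For nearby $y,z\in O$, lifting a short path identifies the fibers over $f(y)$ and $f(z)$. These identifications are compatible on nearby triples, so they define a principal bundle over $O$. We call it the *transplant* of $P$. A loop $\sigma$ in $O$ has the same monodromy as any loop in $X$ that is uniformly $\eta/10$-close to $f\circ\sigma$.

Below, $\mathbb Q$ carries the discrete topology.

**Lemma 3.1.** *There is $a=a(n,v)>0$ such that, for $Y\in\mathcal L(n,v)$, every principal $\mathbb Q$-bundle over $B_r(y)\subset Y$ is trivial over $B_{ar}(y)$.*

*Proof.* Scale so that $r=1$. By compactness, the bundle is trivial on balls of some fixed radius centered in $\bar B_{9/10}(y)$. Transplant it to $B_{4/5}(y_i)\subset N_i$, where $y_i\to y$.

If the bundle is nontrivial over $B_a(y)$, the transplant is nontrivial over $B_{2a}(y_i)$. Then some loop at $y_i$ shorter than $5a$ has nonzero monodromy. Its first $\lfloor1/(20a)\rfloor$ powers give distinct deck transformations of displacement less than $1/4$. Applying (1.4) with $r=s=1/4$ and letting $i\to\infty$ gives $\lfloor1/(20a)\rfloor\le2^n/v$. This is false for small $a$. ∎

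Fix $Y\in\mathcal L(n,v)$. The covering dimension of $S$ is at most $n-2$, so $H^{n-1}_c(S;\mathbb Q)=0$. Poincaré duality on $R$ and the exact sequence of $(Y,S)$ give a surjection
$$H_1(R;\mathbb Q)\cong H^{n-1}_c(R;\mathbb Q)\longrightarrow H_c^{n-1}(Y;\mathbb Q).\tag{3.2}$$
Let $\xi:H_1(R;\mathbb Q)\to\mathbb Q$ be a linear map that factors through (3.2). It suffices to prove that $\xi=0$.

Regard $\xi$ as the monodromy of a principal $\mathbb Q$-bundle over $R$. Let $\Omega$ be the union of all open sets $U\subset Y$ such that this bundle is trivial over $U\cap R$. Put $\Sigma=Y\setminus\Omega$, a closed subset of $S$.

By (2.1.2), $U\cap R$ is connected whenever $U$ is. So the direct image of the sheaf of sections is locally constant on $\Omega$, and the bundle extends over $\Omega$. Thus $\xi$ is defined on all loops that avoid $\Sigma$.

We will show that $\Sigma$ is empty. The reduction to uniformly conical points, followed by an iteration over scales, is in the spirit of the proof of local contractibility in [BPS]. Call a point or path *$r$-clear* if its distance from $\Sigma$ is at least $r$.

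**Lemma 3.3.** *There is $\eta>0$ with the following property. Let $x\in\Sigma$ and $r>0$, and suppose that*
$$\theta(y)-\theta(y,r/\eta)\le\eta\qquad\text{for all }y\in\Sigma\cap B_{r/\eta}(x).$$
*Then:*

(3.3.1) *Each $r$-clear point of $B_{3r}(x)$ is joined to a $3r$-clear point by an $r/2$-clear path of diameter at most $5r$.*

(3.3.2) *Any two $3r$-clear points of $B_{9r}(x)$ are joined by a $2r$-clear path in $B_{20r}(x)$.*

(3.3.3) *The map $\xi$ vanishes on all $r/2$-clear loops in $B_{30r}(x)$.*

*Proof.* Suppose that one of the assertions fails for $x_i,r_i$ and $\eta_i\to0$. Along a subsequence, $Y_i=(r_i^{-1}Y,x_i)$ converges to a space $(Y',o)$, and the sets $\Sigma\subset Y_i$ converge to a closed set $\Sigma'\ni o$.

At every $y\in\Sigma'$ the ratio $\theta(y,\cdot)$ is constant and at most $1-\delta_0$. By (2.1.1) and (2.1.2),
$$Y'=\mathbb R^k\times C(Z),\qquad\Sigma'\subset\mathbb R^k\times\{o\},\qquad k\le n-2,$$
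and $Z$ is path connected. Write points of $Y'$ as $(b,t,z)$, where $b\in\mathbb R^k$ and $t$ is the radial coordinate of $C(Z)$. Increasing $t$ does not decrease the distance from $\Sigma'$, and that distance is at least $t$.

For (3.3.1), increase $t$ by $4$. For (3.3.2), increase $t$ to $10$ at both points, and join the resulting points in $\{|b|\le9,\ t=10\}$. These paths satisfy the required bounds with room to spare. Approximating them in $Y_i$ proves both assertions for large $i$.

So (3.3.3) must fail. Put
$$O=\{y\in B_{100}(o):d(y,\Sigma')>1/4\}.$$
By Lemma 3.1, the bundle on $Y_i$ is trivial over $a/5$-balls centered near $O$. We may therefore transplant it to $O$. The resulting monodromy $\xi_i$ is nonzero on some loop in $O\cap B_{31}(o)$.

By (2.1.2), we can replace short arcs of this loop so that it avoids $\{t=0\}$, without changing its monodromy. Now increase $t$ to $40$, and then contract $b$ to $0$. This homotopy stays in $O$. Hence $\xi_i$ is nonzero on a loop in
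$$Z_0=\{b=0,\ t=40\}\cong Z.$$
If $k\le n-3$, this contradicts (2.1.5).

Suppose $k=n-2$. Then $Z$ is a circle, since an interval is excluded by (2.1.2). So $Y'$ and $B=B_{100}(o)$ are homeomorphic to $\mathbb R^n$. Using a partition of unity in Euclidean coordinates, choose continuous Gromov–Hausdorff approximations $f_i:B_{101}(x_i)\to Y'$, with errors tending to $0$. The maps $f_i^{-1}(B)\to B$ are proper.

Let $T$ be the open $1$-neighborhood of $Z_0$, and put $T_i=f_i^{-1}(T)$. Since $Y'$ is flat near $\bar T$, volume convergence gives $T_i\subset R$ for large $i$. The proper map $f_i:T_i\to T$ has degree $\pm1$, because $e^{-1}f_ie_i$ converges to the identity for charts as in (2.1.3).

Let $\omega\in H_c^{n-1}(T;\mathbb Q)$ be dual to $[Z_0]$, and let $z_i\in H_1(T_i;\mathbb Q)$ be dual to $f_i^*\omega$. Then $(f_i)_*z_i=\pm[Z_0]$, so
$$\xi(z_i)=\pm\xi_i(Z_0)\ne0.$$
On the other hand, $H_c^{n-1}(B;\mathbb Q)=0$. Therefore $f_i^*\omega$ maps to zero in $H^{n-1}_c(f_i^{-1}(B);\mathbb Q)$, and hence in $H_c^{n-1}(Y;\mathbb Q)$. Since $\xi$ factors through (3.2), we get $\xi(z_i)=0$, a contradiction. ∎

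*Proof of Lemma 2.2.* Suppose $\Sigma\neq\emptyset$, and let $\theta^*=\sup_\Sigma\theta$. Choose $x_0\in\Sigma$ and $r_1>0$ with $\theta(x_0,r_1)>\theta^*-\eta$. The same inequality holds at all points near $x_0$. By monotonicity, there is $s>0$ such that Lemma 3.3 applies to every $x\in\Sigma\cap B_{30s}(x_0)$ and every $r\le s$.

Let $\sigma$ be an $r$-clear loop in $B_{24s}(x_0)$, with $r\le s$. We claim that its $23r$-neighborhood contains a $2r$-clear loop with the same value of $\xi$.

Divide $\sigma$ into arcs of diameter less than $r$. Move each division point that is not $3r$-clear along a path given by (3.3.1), and leave the other division points fixed. Keep every arc that is $3r$-clear.

Any other arc lies in $B_{4r}(x)$ for some $x\in\Sigma$ within $3r$ of the arc. The paths attached to its ends lie in $B_{9r}(x)$. Replace the arc by a path joining the new endpoints, as in (3.3.2). By (3.3.3), $\xi$ vanishes on the resulting quadrilateral. This proves the claim.

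A loop in $B_s(x_0)\cap R$ is $2^{-j}s$-clear for some $j$. Apply the claim successively with $r=2^{-j}s,\dots,s/2$. The total displacement is less than $23s$, so we obtain an $s$-clear loop in $B_{24s}(x_0)$. By (3.3.3), $\xi$ vanishes on it. Thus $\xi$ vanishes on all loops in $B_s(x_0)\cap R$, which contradicts $x_0\in\Sigma$.

Hence the bundle extends over all of $Y$. By Lemma 3.1 with $r\to\infty$, it is trivial. So $\xi=0$. ∎

## 4. Proof of Theorem 1.1 (III)

In this section we prove Lemma 2.3. The argument is of Borsuk–Ulam type. Since $Y$ need not be locally contractible, we map $N_i$ into a neighborhood of a copy of $Y$ in a Banach space.

Let $G$ be the group of isometries of $Y$ fixing $o$. By (2.1.4) it is a compact Lie group. Put $B=B_1(o)$, which is homeomorphic to $Y$. Since $\dim S\le n-2$ and $B\cap R$ is connected and orientable,
$$H^n_c(B;\mathbb Z)=H^n_c(B\cap R;\mathbb Z)\cong\mathbb Z.$$
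Let $u$ be a generator, and let $\chi:G\to\{\pm1\}$ describe the action of $G$ on it.

*Step 1. Homomorphisms $\Gamma_i\to G$.* By the Arzelà–Ascoli argument, each $\gamma\in\Gamma_i$ is close on $B_2(x_i)$ to an element of $G$, with an error tending to $0$ uniformly in $\gamma$. The resulting maps $\Gamma_i\to G$ are multiplicative up to uniformly small errors.

By the theorem of Grove, Karcher and Ruh on almost homomorphisms into compact Lie groups ([GKR]; see [MRW, Lemma 3.2]), these maps are uniformly $o(1)$-close to homomorphisms $\phi_i:\Gamma_i\to G$. We do not need $\phi_i$ to be injective.

*Step 2. An equivariant class.* Let $E$ be a compact $(n+2)$-connected manifold with a free $G$-action, for example a Stiefel manifold. In case (2.3.1) let $H$ be the identity component of $G$. In case (2.3.2) let $H=G$.

The bundle $(B\times E)/H\to E/H$ has a Leray spectral sequence [Br]
$$E_2^{a,b}=H^a\big(E/H;\,H^b_c(B;\mathbb Z)\otimes\mathbb Z_\chi\big)\ \Longrightarrow\ H_c^{a+b}\big((B\times E)/H;\,\mathbb Z_\chi\big),$$
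with local coefficients. Because of the twist by $\chi$, the class $u$ lies in $E_2^{0,n}$. Its differentials lie in $E_r^{r,n-r+1}$, for $2\le r\le n+1$.

In case (2.3.2), the target of $d_2$ is annihilated by $m$, and the later targets vanish.

In case (2.3.1), $E/H$ is simply connected, and it has the cohomology of $BH$ in degrees up to $n+1$. Since $H$ is connected, this cohomology is rationally zero in odd degrees. So the targets with $r$ odd are torsion groups. The targets with $r$ even are torsion groups by hypothesis. Hence some multiple $mu$, with $m\ge1$, survives.

In both cases there is a class
$$\tau\in H^n_c\big((B\times E)/H;\mathbb Z_\chi\big)$$
whose restriction to the fiber is $mu$. Put $\Lambda_i=\phi_i^{-1}(H)$. Its index in $\Gamma_i$ is at most $[G:H]$. It remains to show that $|\Lambda_i|$ divides $m$.

*Step 3. Equivariant maps.* The group $G$ acts by linear isometries on the Banach space $\mathcal B=C^0(\bar B)$. Define an equivariant map $\iota:Y\to\mathcal B$ by
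$$\iota(y)(z)=\max\{0,\,1-d(o,y)-d(y,z)\}.$$
It vanishes outside $B$. It is injective on $B$, because $\iota(y)$ has its unique maximum at $y$. So $K=\iota(Y)$ is the one-point compactification of $B$, with $0$ as the added point.

Realize the convergence by metrics on the disjoint unions of $\bar B_3(x_i)$ and $\bar B_3(o)$. Define a continuous map $f_i:N_i\to\mathcal B$, vanishing outside $B_1(x_i)$, by
$$f_i(x)(z)=\max\{0,\,1-d(x_i,x)-d(x,z)\}.$$
Average it:
$$F_i(x)=\frac1{|\Gamma_i|}\sum_{\gamma\in\Gamma_i}\phi_i(\gamma)^{-1}f_i(\gamma x).$$
The map $F_i$ is $\phi_i$-equivariant. By Step 1, all its summands converge uniformly to $\iota$, and so does $F_i$. It vanishes outside the connected open set $W_i=\Gamma_iB_1(x_i)$, so it is a pointed map on the one-point compactification $W_i^+$.

Take charts $e,e_i$ as in (2.1.3), with $e(\mathbb R^n)\subset B\cap R$. Let $g:\mathbb R^n\to S^n$ have degree one and send the complement of the unit ball to the base point. Then $ge^{-1}$ and $ge_i^{-1}$ extend to pointed maps $h:K\to S^n$ and $h_i:W_i^+\to S^n$. We may assume $u=h^*[S^n]$. The class $u_i=h_i^*[S^n]$ generates $H^n_c(W_i;\mathbb Z)$.

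Let $U$ be a sufficiently small metric neighborhood of $K$ in $\mathcal B$. Then $h$ extends to a map $\hat h:U\to S^n$. By continuity of Čech cohomology, $\tau$ extends to a class
$$\hat\tau\in H^n\big((U\times E)/H,\ (\{0\}\times E)/H;\ \mathbb Z_\chi\big).$$
After shrinking $U$, the restriction of $\hat\tau$ to the fiber $(U,0)$ is $m\hat h^*[S^n]$.

For large $i$, the image of $F_i$ lies in $U$. Moreover $\hat hF_i$ is uniformly close to $h_i$, so the two are homotopic as pointed maps. Pulling back $\hat\tau$ by $F_i\times\mathrm{id}_E$ therefore gives a class in
$$H^n_c\big((W_i\times E)/\Lambda_i;\ \mathbb Z_{\chi\phi_i}\big)$$
that restricts to $mu_i$ on $W_i$.

*Step 4. Freeness.* Since $\Lambda_i$ acts freely on $W_i$, the projection $(W_i\times E)/\Lambda_i\to W_i/\Lambda_i$ is a fiber bundle with fiber $E$. It induces an isomorphism on $H^n_c$. Hence $mu_i$ is pulled back from $H^n_c(W_i/\Lambda_i;\mathbb Z_{\chi\phi_i})$.

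That group is generated by a class supported in a small ball. The pullback of this class is $\pm\sum_{\gamma\in\Lambda_i}\chi'(\gamma)u_i$, where $\chi'$ is the product of $\chi\phi_i$ and the orientation character of the action. The sum of a character over $\Lambda_i$ is $0$ or $|\Lambda_i|$. As $m\ne0$, it follows that $|\Lambda_i|$ divides $m$. ∎

This completes the proofs of Theorems 1.1, A and B.

## 5. Proof of Theorem C

By Theorem B we may assume $n\ge3$. Suppose there are $M_i$ with $\operatorname{Ric}\ge n-1$ and $\nu_\rho\ge v$ everywhere, such that
$$d(p_i,q_i)\ge\pi-\epsilon_i\rho,\qquad\epsilon_i\to0,\qquad w(\tilde M_i)\to0.$$
We omit the index $i$ and take it large. "Bounded" means bounded independently of $i$. By [GP] (see [RR, Lemma 2.1]), the excess $d_p+d_q-d(p,q)$ tends to $0$ uniformly.

Call a connected regular covering $P\to B_r(p)$ with finite deck group $\Gamma$ *tight* if its fiber over $p$ has diameter less than $16n\epsilon\rho$. Quotients of $P$ by normal subgroups of $\Gamma$ are again tight. Put $r_0=\rho/(16n)$. Lemma 1.5 provides the tight covering $\Gamma B_{r_0}(\tilde p)\to B_{r_0}(p)$, with
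$$|\Gamma|\ge\frac v{2w(M)}.\tag{5.1}$$

We will extend this covering over $M$ in a bounded number of steps, dividing at each step by a normal subgroup of bounded order. This gives $w(\tilde M)=|\pi_1(M)|\,w(M)\ge c>0$, a contradiction.

We use Dietzmann's lemma: *a conjugation-invariant set of $s$ group elements, each of order at most $L$, generates a subgroup of order at most $(s+1)^{sL}$.* Indeed, in a word of length $sL$ some letter occurs $L$ times. Conjugating the other letters brings these occurrences together, and the word can then be shortened.

Put $L=\lfloor2^n/v\rfloor$ and $\kappa=1/(4L)$. Call a loop *$\eta$-negligible* if it is shorter than $\kappa\eta$ and is contractible in the $\rho/2$-ball about its base point.

**Lemma 5.2.** *Let $P\to B_r(p)$ be tight, with $r_0\le r\le\pi$, and let $0<\eta<r_0/10$.*

(5.2.1) *The part of $P$ over $B_{r-\eta}(p)$ has an $\eta/10$-dense subset with at most $C(n,\eta)$ points.*

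(5.2.2) *The monodromies of all $\eta$-negligible loops in $B_{r-\eta}(p)$ generate a normal subgroup $\Gamma_0\subset\Gamma$ of order at most $C(n,v,\eta)$.*

*Proof.* By tightness, every point of this part of $P$ is joined within it to a fixed lift of $p$ by a path shorter than $4$. Bishop–Gromov comparison holds up to radius $\eta$ about each of its points.

Take a maximal $\eta/10$-separated subset, and join two of its points when their distance is less than $3\eta/10$. The resulting graph has valence at most $C(n)$ and diameter at most $100/\eta$. This proves (5.2.1).

For $y\in M$, let $J_y$ be the kernel of $\pi_1(B_\eta(y),y)\to\pi_1(B_\rho(y),y)$. The quotient of $\widetilde{B_\eta(y)}$ by $J_y$ is an open subset of $\widetilde{B_\rho(y)}$. Its $\eta/2$-ball about the base point has volume at least $vV(\eta/2)$. By (1.4), at most $L$ elements of $J_y$ are represented by loops shorter than $\eta/2$. In particular, the monodromy of an $\eta$-negligible loop has order at most $L$.

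Consider any lift of such a loop, and join its initial point to the dense subset by a path shorter than $\eta/10$. If the endpoint lies over $y$, the same deck transformation is given by a loop at $y$ that is shorter than $\eta/2$ and represents an element of $J_y$. So there are at most $L\,C(n,\eta)$ monodromies. They form a conjugation-invariant set, and Dietzmann's lemma applies. ∎

We next fix a scale at $q$. Let $\tilde q$ be the base point of the universal cover of $B_{\rho/4}(q)$. Pass to a limit of these covers, and let $C(Z)\in\mathcal L(n,v)$ be a tangent cone at the limit of $\tilde q$. Choose $0<b<\rho/(10^4n)$, independent of $i$, such that $B_{100b}(\tilde q)$ is $10^{-4}\kappa b$-close to the ball of the same radius about the vertex of $C(Z)$, in the pointed sense.

**Lemma 5.3.** *There is $0<\eta<b/100$ such that the following holds for all large $i$. Let $d_p(x),d_q(x)\ge b$. Let $c_1,c_2$ be unit speed curves in $\widetilde{B_b(x)}$, starting within $\epsilon$ of $\tilde x$, along which the lift of $d_p$ decreases at unit rate. Suppose their lengths are at most $3\eta$ and differ by at most $\epsilon$. Then their endpoints are less than $\kappa\eta/3$ apart.*

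*Proof.* Otherwise take counterexamples with $\eta\to0$, and with $i$ so large that $\epsilon$ and the excess are $o(\eta)$. Rescale the covers by $\eta^{-1}$. The lifted segments from $x$ towards $p$ and $q$ converge to a line, so the limit splits as $\mathbb R\times X$ by [CC1].

The lift of $d_p-d_p(x)$, rescaled, converges to a $1$-Lipschitz function that equals the $\mathbb R$-coordinate on this line. It therefore equals that coordinate everywhere. Hence $c_1$ and $c_2$ converge to the same segment of the line, a contradiction. ∎

*Step 1. Extension towards $q$.* Fix $\eta$ as in Lemma 5.3. Let $P\to B_r(p)$ be tight, with $r_0\le r\le\pi-2b$, and let $\Gamma_0$ be as in (5.2.2). We construct a tight covering of $B_{r+\eta}(p)$ with group $\Gamma/\Gamma_0$.

For $x\in B_{r+\eta}(p)$, choose a minimal geodesic from $x$ to $p$. Let $c_x$ be its initial segment of length $\max\{0,d_p(x)-r+2\eta\}$, and let $x'\in\bar B_{r-2\eta}(p)$ be the endpoint.

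Suppose $d(x,y)$ is less than $\epsilon$ and less than the convexity radius of $M$. By Lemma 5.3, the path $c_x^{-1}[xy]c_y$ is homotopic in $B_b(x)$, with fixed ends, to a path $\sigma_{xy}$ shorter than $\kappa\eta/3$. When $c_x$ and $c_y$ are both constant, we simply take $\sigma_{xy}=[xy]$. In either case $\sigma_{xy}$ lies in $B_{r-\eta}(p)$.

For a nearby triple $x,y,z$, the loop $\sigma_{xy}\sigma_{yz}\sigma_{xz}^{-1}$ is $\eta$-negligible. Assign to $x$ the fiber of $P/\Gamma_0$ over $x'$, and identify nearby fibers by lifting $\sigma_{xy}$. These identifications are compatible on triples. They define a principal $\Gamma/\Gamma_0$-bundle over $B_{r+\eta}(p)$. It agrees with $P/\Gamma_0$ over $B_{r-2\eta}(p)$, so it is connected and tight.

After at most $\pi/\eta$ steps we reach a radius $r\in(\pi-2b,\pi)$. Apply (5.2.2) once more, with $b$ in place of $\eta$, and divide by the resulting subgroup. We again denote the covering by $P$ and its group by $\Gamma$. Since the excess tends to $0$, the ball $B_{r-b}(p)$ contains $\{d_q\ge4b\}$. All $b$-negligible loops in this set now have trivial monodromy.

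*Step 2. Extension across $q$.* Apply Lemma 1.5 at $q$, with radius $\rho/4$. It gives a finite group $\Gamma_q$ whose orbit through $\tilde q$ has diameter tending to $0$, and a regular covering
$$W=\Gamma_qB_{20b}(\tilde q)\longrightarrow B_{20b}(q).$$
On $W$, the lift of $d_q$ differs from the distance to $\tilde q$ by $o(1)$.

Annuli in $C(Z)$ are path connected. So $W\cap\{7b<d_q<8b\}$ lies in a single component $D$ of $W\cap\{5b<d_q<10b\}$. This component is $\Gamma_q$-invariant. Put $\bar D=D/\Gamma_q$.

The pullback of $P$ to $W$ is trivial on each $\kappa b/3$-ball centered within $b/2$ of $D$. Indeed, the fundamental group of such a ball is generated by loops shorter than $\kappa b$. Their projections are contractible in $B_{\rho/4}(q)$, and hence are $b$-negligible.

Transplant this pullback to the annulus of radii $4.8b$ and $10.2b$ in $C(Z)$. By (2.1.5), the transplant has a monodromy group of order at most $1/v$. Every loop in $D$ is close to a loop in that annulus. So the image $\Delta_1$ of $\pi_1(D)$ in $\Gamma$ has order at most $1/v$.

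The group $\Delta_1$ is normal in the image $\Delta$ of $\pi_1(\bar D)$. The index $[\Gamma:\Delta]$ is the number of components of $P|_{\bar D}$. Each component contains a ball of radius $b$, so this index is bounded by (5.2.1). Thus $\Delta_1$ has boundedly many conjugates. By Dietzmann's lemma, its normal closure $\Gamma_1$ has bounded order.

The monodromy of $P/\Gamma_1$ over $\bar D$ factors through $\pi_1(\bar D)/\pi_1(D)=\Gamma_q$. Over $\bar D$, therefore, $P/\Gamma_1$ is isomorphic to the bundle $W\times_{\Gamma_q}(\Gamma/\Gamma_1)$, which is defined over all of $B_{20b}(q)$. Glue the two bundles along $\{7b<d_q<8b\}$.

The result is a covering of $M$, and it is connected by tightness. By (5.1), its degree is at least $c/w(M)$, with $c>0$ independent of $i$. This is the required contradiction. ∎

## 6. Proof of Theorem D

The metrics in (D1) are quotients of doubly warped products of the kind introduced by Otsu [Ot]. The four-dimensional examples in (D2) follow Anderson's idea of doubling a gravitational instanton [An2]. Both come from the following lemma.

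**Lemma 6.1** (Doubling). *Let $X^n$ be complete with $\operatorname{Ric}>0$. Suppose that outside a compact set its metric is*
$$ds^2+\sum_ja_j(s)^2g_j\qquad\text{on }(s_0,\infty)\times\prod_jL_j,$$
*where $(L_j,g_j)$ is a spherical space form of dimension $m_j$ covered by the unit sphere. Suppose also that $a_j'\to c_j>0$ and $m_j-1\ge(n-2)c_j^2$. Then the double of a large truncation of $X$ carries metrics with*
$$\operatorname{Ric}\ge n-1,\qquad\operatorname{diam}\to\pi,\qquad w\to\frac{\prod_jc_j^{m_j}\operatorname{vol}(L_j)}{\operatorname{vol}(S_1^{n-1})}.$$

*Proof.* Fix a cutoff $0\le\zeta(s)\le1$ that vanishes near $s_0$ and equals $1$ for $s\ge s_1$. For small $\lambda>0$, truncate $X$ at $s=1/\lambda$, replace $ds^2$ by $ds^2/(1-\lambda^2\zeta s^2)$, and multiply the metric by $\lambda^2$.

For $s\ge s_1$, the substitution $\lambda s=\sin t$ turns the metric into
$$dt^2+\sum_j\lambda^2a_j(\lambda^{-1}\sin t)^2g_j.$$
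It doubles smoothly across $t=\pi/2$. Its Ricci eigenvalues, in the radial direction and along $L_j$, are
$$\frac{\cos^2t}{\lambda^2}\operatorname{Ric}_X(\partial_s)+\sum_jm_j\frac{sa_j'}{a_j},
\qquad
\frac{\cos^2t}{\lambda^2}\operatorname{Ric}_X(L_j)+\frac{sa_j'}{a_j}+(m_j-1)\frac{s^2}{a_j^2},$$
where $\operatorname{Ric}_X(\cdot)$ denotes the corresponding eigenvalue of $X$.

Given $\delta>0$, these are at least $n-1-\delta$ for $s\ge s(\delta)$, uniformly in $\lambda$. On the remaining compact part, the metric divided by $\lambda^2$ converges smoothly to that of $X$, so the Ricci curvature tends to $+\infty$. Rescaling by factors tending to $1$ gives $\operatorname{Ric}\ge n-1$. The assertions on diameter and volume follow from the displayed form of the metric. ∎

*Proof of (D1).* Put $m=n-4\ge2$. On $\mathbb R^{m+1}\times S^3$ consider $ds^2+a^2g_{S^m}+b^2g_{S^3}$, where
$$a=\tfrac18s+\tfrac78\arctan s,\qquad b=\tfrac1n\sqrt{1+s^2}.$$
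This metric is smooth at $s=0$. Write $x=(1+s^2)^{-1}$ and $y=s/a$. Then $y\ge1$, $a'=\frac18+\frac78x$, and $a'y\le1$ by concavity. The three Ricci eigenvalues are
$$\begin{aligned}
\operatorname{Ric}(\partial_s)&=\big(\tfrac74my-3\big)x^2>0,\\
\operatorname{Ric}(S^m)&=xy\big(\tfrac74x+\tfrac78(m-1)(1+a')y-3a'\big)\ge xy\big(\tfrac58-\tfrac18a'\big)>0,\\
\operatorname{Ric}(S^3)&=x\big(-x+2n^2-2s^2x-ma'y\big)\ge x(2n^2-3-m)>0.
\end{aligned}$$

The group $\mathbb Z_k$ acts freely and isometrically through the Hopf action on $S^3$. Apply Lemma 6.1 to the quotient, with $c_1=1/8$ and $c_2=1/n$. We obtain metrics on $M=S^{n-3}\times(S^3/\mathbb Z_k)$ for which $w(\tilde M)=k\,w(M)$ tends to a positive number depending only on $n$. Let $v(n)$ be half of this number. Then (D1) follows from (0.3). ∎

*Proof of (D2).* If $A(n,v)=1$, apply Lemma 6.1 to $\mathbb R^n$ with warping function $cs+(1-c)\arctan s$, where $0<c<1$. Let $c^{n-1}\to v$ and use (0.3).

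It remains to treat $n=4$ and $k=\lfloor1/v\rfloor\ge2$. A suitable Gibbons–Hawking space of type $A_{k-1}$ has a free isometric $\mathbb Z_k$-action. Its quotient $(X,g)$ is Ricci flat, has fundamental group $\mathbb Z_k$, and is asymptotic to the flat cone over a lens space $L=S^3/\mathbb Z_{k^2}$ [Su]. In suitable coordinates at infinity,
$$g=dr^2+r^2g_L+O(r^{-4}),$$
with the corresponding decay of derivatives [BKN].

We make the Ricci curvature positive by a conformal change (cf. [Eh]). Put $\mathcal D\psi=2\operatorname{Hess}\psi+(\Delta\psi)g$. Then
$$\operatorname{Ric}(e^{-2\eta\psi}g)=\eta\,\mathcal D\psi+2\eta^2\big(d\psi\otimes d\psi-|d\psi|^2g\big),$$
$$\mathcal D(F\circ\psi)=F'\,\mathcal D\psi+F''\big(2\,d\psi\otimes d\psi+|d\psi|^2g\big).$$

For $\psi_\infty=\log r+1/r$, the radial and tangential eigenvalues of $\mathcal D\psi_\infty$ are $3r^{-3}$ and $4r^{-2}-3r^{-3}$, up to an error tensor of size $O(r^{-6})$. Compose $\psi_\infty$ with a convex function that is constant up to a large value, has positive derivative afterwards, and has slope $1$ near infinity. This gives $\psi_0$ on $X$ with $\mathcal D\psi_0\ge0$, strictly outside a compact set $K$.

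Since $X$ is connected and open, there is a function $f$ without critical points near $K$. For large $\Lambda$ we have $\mathcal D(e^{\Lambda f})>0$ near $K$. Add a small multiple of a cutoff of $e^{\Lambda f}$ to $\psi_0$. We obtain $\psi$ with $\mathcal D\psi>0$ everywhere and $\psi=\psi_\infty+\text{const}$ near infinity.

For small $\eta>0$, the metric $e^{-2\eta\psi}g$ is complete. Its Ricci curvature is positive, and it dominates a multiple of $r^{-3}g$ near infinity. Cutting off the $O(r^{-4})$ term of $g$ far out changes the Ricci tensor by $O(r^{-6})$, and so preserves positivity.

The end now has the form $ds^2+a(s)^2g_L$, with $a'=1-\eta(1-1/r)$. Thus $a''<0$ and $0<a'<1$. Any continuation of $a$ with these two properties has positive Ricci curvature. Given $0<c<1$, we may therefore take $\eta<1-c$ and arrange that $a'\to c$.

Lemma 6.1 gives metrics on the double with $w\to c^3/k^2$. The double of the truncated universal cover of $X$ is a connected $k$-fold cover of it. By (0.3), $\nu_1\ge c^3/k-o(1)$ everywhere. Letting $c^3\to kv$ proves (D2). ∎

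*Proof of (D3).* Put $\tau=\epsilon\rho/2$, $\ell=\pi-2\tau$ and $c=\sin(2\rho)/\sin(2\rho+\tau)$. On $[0,\ell]$ let
$$f(t)=\min\{\sin t,\ c\sin(t+\tau),\ \sin(\ell-t)\}.$$
Then $f''+f\le0$ as a distribution, and $f$ has corners only at $2\rho$ and $\ell-2\rho$.

Smooth the corners by convolution with a narrow, even, nonnegative kernel $\beta$ satisfying $\int\beta(t)\cos t\,dt=1$. This convolution fixes all solutions of $f''+f=0$. It preserves the inequalities $f''+f\le0$ and $f\le c\sin(t+\tau)$.

The smoothed function is concave and symmetric, so $f'^2+f^2$ is non-increasing on $[0,\ell/2]$. Hence $f'^2+f^2\le1$, and the metric $dt^2+f^2g_{S^{n-1}}$ has $\sec\ge1$. Its poles $p,q$ are at distance $\pi-\epsilon\rho$, and $B_\rho(p)$ is round. Finally $w\le c^{n-1}$, and $c\to(1+\epsilon/4)^{-1}$ as $\rho\to0$. ∎
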